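# A direct construction of the Q-model structure on localization pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada showed that localization pairs of dg categories form a model category whose weak equivalences are the maps inducing Morita equivalences of Drinfeld quotients. We deduce this directly from the Morita model structure on dg categories and the Künneth formula. The proof uses no auxiliary model structure on pairs, no localization theorem, and no comparison of Drinfeld quotients with Verdier quotients. The fibrant objects and the Quillen equivalence with dg categories follow in a few lines. A supplement recovers the derived tensor product and internal Hom.

## 1. The theorem

Throughout, $k$ is a field. A *localization pair* $X=(A,S)$ is a small dg category $A$ with a set $S$ of *marked* objects, or equivalently a full dg subcategory. A morphism $(A,S)\to(B,T)$ is a dg functor sending $S$ into $T$. These form the category $\mathsf{Lp}$.

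The *Drinfeld quotient* $qX=A/S$ is obtained by freely adjoining to $A$, for each $s\in S$, an endomorphism $h_s$ of degree $-1$ with $dh_s=1_s$. It is a functor $q:\mathsf{Lp}\to\mathsf{dgcat}$, with $qf(h_s)=h_{fs}$.

Let $I$ be the usual set of generating cofibrations of $\mathsf{dgcat}$. It contains $\emptyset\to k$. Let $\mathcal K$ be the dg category with objects $1,2$, freely generated by closed morphisms $f:1\to2$ and $g:2\to1$ of degree $0$ and by morphisms $r_1,r_2,r_{12}$ with
$$dr_1=gf-1,\qquad dr_2=fg-1,\qquad dr_{12}=fr_1-r_2f .$$
Let $I^+$ consist of the maps of $I$ with no object marked, the maps of $I$ with every object marked, and
$$\sigma:(\mathcal K,\{1\})\longrightarrow(\mathcal K,\{1,2\}).$$

Following [T3], a morphism $f$ of $\mathsf{Lp}$ is

- a *Q-equivalence* if $qf$ is a Morita equivalence;
- a *cofibration* if it has the left lifting property against all maps having the right lifting property against $I^+$;
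- a *Q-fibration* if it has the right lifting property against all cofibrations that are Q-equivalences.

**Theorem** (Tabuada [T3, Theorem 5.1]). *These three classes form a model structure on $\mathsf{Lp}$, with functorial factorizations.*

### Previous work

The only proof I know is Tabuada's. See [T3], Chapter 4 of his thesis [T4], and the published paper [T5]. My numbering and comparisons refer to the arXiv text [T3].

That proof transfers a model structure from the arrow category of $\mathsf{dgcat}$ to $\mathsf{Lp}$, and modifies it by $\sigma$ to get a second one. It uses Drinfeld's comparison theorem [D, Theorem 3.4] to show that the quotient preserves the weak equivalences of this second structure. It then localizes by the method of Bousfield and Friedlander [BF]. Since right properness fails, it reruns the proofs of four lemmas of [GJ, X.4], with two additional lemmas on pullbacks.

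Stanculescu [S] later removed right properness from the Bousfield–Friedlander theorem. Applying his result still requires an ambient model structure on $\mathsf{Lp}$, homotopy invariance of the quotient, and a pullback axiom. Canonaco and Stellari [CS] simplified Toën's construction of internal Homs, but they do not construct the model structure on $\mathsf{Lp}$.

### What is new

The statement is Tabuada's, and the contribution here is the proof in §§3–4. It rests on three observations.

1. A morphism of pairs is a cofibration exactly when its underlying dg functor is one.
2. Lifting problems can be moved to $\mathsf{dgcat}$ by choosing contractions.
3. One Künneth computation supplies the Q-equivalences needed in both factorizations.

These remove both intermediate model structures, Drinfeld's comparison theorem, and the lemmas imported from [GJ].

Three ideas are borrowed. Factoring a map through a pullback comes from [BF] and is also used in [T3]. The filtration in §3 is Drinfeld's [D, §3.1]. The language of markings and the symbol $\natural$ follow Lurie's marked simplicial sets [L, §3.1].

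## 2. What is assumed

As in [T3], we start from the Morita model structure on $\mathsf{dgcat}$ [T1, T2]. It is cofibrantly generated, with generating cofibrations $I$. We use the following standard properties.

**(M1)** Its weak equivalences are the Morita equivalences, that is, the dg functors inducing equivalences of derived categories. They include the quasi-equivalences, and they induce quasi-isomorphisms on Hom complexes.

**(M2)** Freely adjoining objects, or morphisms with prescribed differentials, is a cofibration. Cofibrations are injective on objects. The trivial fibrations are the dg functors that are surjective on objects and are surjective quasi-isomorphisms on Hom complexes.

A *contraction* of an object $z$ is an endomorphism $c$ of degree $-1$ with $dc=1_z$. An object is contractible exactly when its endomorphism complex is acyclic. In that case all Hom complexes into or out of it are acyclic.

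**(M3)** A fibration $p:Z\to W$ is surjective on Hom complexes. Every object of $W$ equipped with a contraction lifts to an object of $Z$ equipped with a contraction.

The first assertion of (M3) holds because $p$ is also a fibration for the quasi-equivalence model structure. The second is the lifting property against $\emptyset\to k\langle h\rangle$, where $dh=1$. This map is a cofibration, and it is a Morita equivalence because both derived categories vanish.

For a dg category $Z$, let $Z^\natural$ be $Z$ with all its contractible objects marked. This is functorial in $Z$. The inclusion $A\subset A/S$ gives a natural morphism
$$\eta_X:X\to(qX)^\natural .$$
Extending a dg functor $u:A\to Z$ to $A/S$ amounts to choosing a contraction of $us$ for each $s\in S$.

## 3. Two lemmas

For $X=(A,S)$, consider the quotient complex
$$E_X(x,y)=(A/S)(x,y)\,\big/\,A(x,y).$$

**Lemma 1.**

(a) *If every object of $S$ is contractible in $A$, then $A\to A/S$ is a quasi-equivalence.*

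(b) *Let $f:X=(A,S)\to Y=(B,T)$ map $S$ bijectively onto $T$. Suppose that $A(x,y)\to B(fx,fy)$ is a quasi-isomorphism whenever $x\in S$ or $y\in S$. Then $E_X(x,y)\to E_Y(fx,fy)$ is a quasi-isomorphism for all $x,y$.*

*Proof.* Filter $E_X(x,y)$ by the number of letters $h_s$ in a word. This increasing filtration by subcomplexes starts at zero and is exhaustive. Its $n$-th quotient, for $n\ge1$, is
$$\bigoplus_{s_1,\dots,s_n\in S}\big(A(s_n,y)\otimes A(s_{n-1},s_n)\otimes\cdots\otimes A(x,s_1)\big)[n].$$
Every tensor factor has its source or its target in $S$. By the Künneth formula, these quotients are acyclic in case (a), and $f$ induces quasi-isomorphisms on them in case (b). Both claims follow by induction on $n$ and passage to the union. ∎

**Lemma 2.** *Let $u:(A,S)\to Z^\natural$ be a morphism that is injective on a subset $S'\subset S$. If $u$ extends to a Morita equivalence $g:A/S'\to Z$, then $u$ is a Q-equivalence. In particular, every $\eta_X$ is a Q-equivalence.*

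*Proof.* Choose a contraction of each contractible object of $Z$, taking $g(h_s)$ for the object $us$ when $s\in S'$. These choices define a retraction $r:q(Z^\natural)\to Z$, and $g$ is the composite
$$A/S'\longrightarrow A/S\xrightarrow{\ qu\ }q(Z^\natural)\xrightarrow{\ r\ }Z .$$
By Lemma 1(a), $r$ is a quasi-equivalence.

Since $g$ induces quasi-isomorphisms on Hom complexes, all objects of $S$ are contractible in $A/S'$. As $A/S=(A/S')/(S\setminus S')$, the first arrow is also a quasi-equivalence by Lemma 1(a). Hence $qu$ is a Morita equivalence.

For $\eta_X$, take $S'=S$ and $g=\mathrm{id}$. ∎

## 4. Proof of the theorem

Let $\mathcal C$ be the class of morphisms whose underlying dg functor is a cofibration. Let $\mathcal R$ be the class of morphisms $p:(A,S)\to(B,T)$ such that $A\to B$ is a trivial fibration and $S=p^{-1}(T)$.

### Step 1. The cofibrations are the maps in $\mathcal C$

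Maps in $\mathcal C$ lift against maps in $\mathcal R$: any lift of the underlying dg functors preserves markings, because $S=p^{-1}(T)$.

Every morphism factors functorially as a map in $\mathcal C$ followed by a map in $\mathcal R$. To see this, factor it in $\mathsf{dgcat}$ and mark the objects lying over marked objects of the target. By the retract argument, $\mathcal C$ is exactly the class with the left lifting property against $\mathcal R$.

It remains to show that $\mathcal R$ is the class with the right lifting property against $I^+$. One inclusion holds because $I^+\subset\mathcal C$.

Conversely, let $p:(A,S)\to(B,T)$ lift against $I^+$. The unmarked copy of $I$ shows that $A\to B$ is a trivial fibration. Suppose $px\in T$. The marked copy of $\emptyset\to k$ gives $s\in S$ with $ps=px$. Consider the dg functor $\mathcal K\to B$ sending both objects to $px$, the generators $f,g$ to the identity, and the other generators to zero. Since $k\sqcup k\to\mathcal K$ is a cofibration, it lifts to a dg functor $\mathcal K\to A$ with $1\mapsto s$ and $2\mapsto x$. Lifting against $\sigma$ now gives $x\in S$. Thus $p\in\mathcal R$.

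### Step 2. Maps in $\mathcal R$ are Q-fibrations and Q-equivalences

They are Q-fibrations by Step 1. Given $p:(A,S)\to Y=(B,T)$ in $\mathcal R$, choose $S'\subset S$ mapping bijectively onto $T$. By Lemma 1(b) and the five lemma, $A/S'\to B/T$ is a quasi-equivalence. By Lemma 2, both $\eta_Yp$ and $\eta_Y$ are Q-equivalences. Hence so is $p$.

### Step 3. If $p:Z\to W$ is a Morita fibration, then $p^\natural$ is a Q-fibration

Let $i:(A,S)\to(B,T)$ be a cofibration and a Q-equivalence. It is injective on objects, so in the factorization
$$qi:\ A/S\longrightarrow B/i(S)\longrightarrow B/T$$
the first arrow is a pushout of $A\to B$. The second freely adjoins contractions. Thus $qi$ is a cofibration, and by hypothesis it is a Morita equivalence.

Consider a lifting problem $u:(A,S)\to Z^\natural$, $v:(B,T)\to W^\natural$ with $pu=vi$. Choose contractions $c_s$ of $us$ for $s\in S$. Then choose contractions of $vt$ for $t\in T$, taking $p(c_s)$ when $t=is$. These choices extend the problem to a commutative square
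$$\begin{array}{ccc}A/S&\longrightarrow&Z\\ {\scriptstyle qi}\downarrow&&\downarrow{\scriptstyle p}\\ B/T&\longrightarrow&W .\end{array}$$
This square has a lift $B/T\to Z$. Its restriction to $B$ sends $T$ to contractible objects and solves the original problem.

### Step 4. The second factorization

Let $f:X\to Y=(B,T)$ be any morphism. Factor $qf$ functorially in $\mathsf{dgcat}$ as
$$qX\xrightarrow{\ j\ }Z\xrightarrow{\ p\ }B/T ,$$
with $j$ a trivial cofibration and $p$ a fibration. Form the pullback
$$\begin{array}{ccc}(P,U)&\xrightarrow{\ u\ }&Z^\natural\\ {\scriptstyle \pi}\downarrow&&\downarrow{\scriptstyle p^\natural}\\ Y&\xrightarrow{\ \eta_Y\ }&(B/T)^\natural .\end{array}$$
Explicitly, $P\subset Z$ has the same objects as $Z$, and
$$P(x,y)=p^{-1}\big(B(px,py)\big),\qquad U=\{z: z\text{ is contractible in }Z,\ pz\in T\}.$$
By Step 3, $\pi$ is a Q-fibration.

**Claim.** *The morphism $u$ is a Q-equivalence.*

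By (M3), lift each $(t,h_t)$, for $t\in T$, to an object $z_t$ of $Z$ with a contraction $c_t$. The set $U'=\{z_t\}\subset U$ maps bijectively onto $T$. Extend the inclusion $P\subset Z$ to
$$g:P/U'\to Z,\qquad h_{z_t}\mapsto c_t .$$
By Lemma 2, it suffices to show that $g$ is a quasi-equivalence.

The surjections $P(x,y)\to B(px,py)$ and $Z(x,y)\to(B/T)(px,py)$ have the same kernel. If $x$ or $y$ lies in $U'$, the second is a map between acyclic complexes. The kernel is then acyclic, so the first is a quasi-isomorphism. Therefore Lemma 1(b) applies to $(P,U')\to(B,T)$.

Since $p(c_t)=h_t$, that lemma says that for all $x,y$ the composite
$$\frac{(P/U')(x,y)}{P(x,y)}\xrightarrow{\ g\ }\frac{Z(x,y)}{P(x,y)}\xrightarrow{\ p\ }\frac{(B/T)(px,py)}{B(px,py)}$$
is a quasi-isomorphism. The second arrow is an isomorphism, by the surjectivity of $p$ and the definition of $P$. So the first arrow is a quasi-isomorphism. As $g$ is the identity on objects and on $P(x,y)$, it is a quasi-equivalence. This proves the claim.

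By Lemma 2, $j^\natural\eta_X:X\to Z^\natural$ is a Q-equivalence. Together with $f$ it defines a morphism $X\to(P,U)$, which is a Q-equivalence by the claim. Factor this morphism as $ri$, with $i\in\mathcal C$ and $r\in\mathcal R$. By Step 2,
$$f=(\pi r)\,i$$
is a cofibration that is a Q-equivalence, followed by a Q-fibration. The factorization is functorial, since the choices of $z_t$ and $c_t$ were used only to prove the claim.

### Step 5. The axioms

Limits and colimits in $\mathsf{Lp}$ are computed in $\mathsf{dgcat}$. In a limit, mark the objects all of whose projections are marked. In a colimit, mark the images of marked objects.

Two-out-of-three and closure under retracts are immediate from the definitions. Steps 1, 2 and 4 give the two factorizations. One lifting axiom is the definition of a Q-fibration.

For the other, let $f$ be a Q-fibration and a Q-equivalence. Write $f=ri$ with $i\in\mathcal C$ and $r\in\mathcal R$. By Step 2, $i$ is a Q-equivalence, so $f$ lifts against $i$. Hence $f$ is a retract of $r$, and so it lifts against every cofibration. The theorem is proved. ∎

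**Remark.** The claim in Step 4 replaces Lemma 5.7 of [T3]. Part (2) of the proof given there asserts that $q$ preserves a pullback of the above shape up to isomorphism. This can fail. Suppose $0\ne\kappa\in Z(z_t,z_t)$ and $p\kappa=0$. Then $(\kappa h_{z_t}c_t,\,0)$ lies in the pullback of the quotients, but it does not come from $P/U$, because $c_t\notin P(z_t,z_t)$. The argument above needs no such assertion.

## 5. Fibrant objects and the Quillen equivalence

**Corollary** ([T3, Proposition 5.3 and Lemma 8.1]). *The fibrant pairs are exactly the pairs $Z^\natural$ with $Z$ Morita fibrant. The functor $A\mapsto(A,\emptyset)$, left adjoint to forgetting the marking, is a Quillen equivalence from $\mathsf{dgcat}$ to $\mathsf{Lp}$.*

*Proof.* The terminal pair is $0^\natural$, so such pairs $Z^\natural$ are fibrant by Step 3.

Conversely, let $X=(A,S)$ be fibrant. Choose a trivial cofibration $qX\to Z$ with $Z$ fibrant. By Step 1 and Lemma 2, $X\to Z^\natural$ is a trivial cofibration, so it has a retraction. Hence $A$ is Morita fibrant. Both maps preserve marked objects and contractible objects, so $X=A^\natural$.

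The left adjoint preserves cofibrations and weak equivalences. By Lemma 1(a), a morphism $(A,\emptyset)\to Z^\natural$ is a Q-equivalence exactly when $A\to Z$ is a Morita equivalence. This is the condition for a Quillen equivalence. ∎

## 6. Supplement: tensor product and internal Hom

We now recover the application for which the model structure was introduced [T3, §§6–8]. Nothing above depends on this section. Like [T3], it uses results of Drinfeld and Toën.

For $X=(A,S)$ and $Y=(B,T)$, let $X\otimes Y$ be $A\otimes B$, with $(a,b)$ marked when $a\in S$ or $b\in T$. Let $\mathsf{Hom}(X,Y)$ be the dg category of dg functors $A\to B$ sending $S$ into $T$, with a functor marked when all its values lie in $T$. The tensor–Hom adjunction of $\mathsf{dgcat}$ respects these conditions, so $\mathsf{Lp}$ is closed symmetric monoidal.

Let $\mathrm{Rep}(A,Z)\subset D(A^{op}\otimes Z)$ consist of the bimodules $M$ such that each $Z$-module $M(a)$ is quasi-isomorphic to a representable one. Its cofibrant objects form Toën's dg category $\mathrm{rep}(A,Z)$. Let $\mathrm{Rep}_S(A,Z)$ be the full subcategory where $M(s)$ is acyclic for all $s\in S$. A dg functor $F:A\to Z$ gives the bimodule $M_F(a)=Z(-,Fa)$. As usual, categories of modules are taken in a larger universe.

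Write $A^{tr}$ for the triangulated hull of $A$. A dg functor $A\to C$ is a *quotient by $S$* if it is essentially surjective on $H^0$ and induces an equivalence $A^{tr}/S^{tr}\to C^{tr}$. We use the following results.

- **(D1)** $A\to A/S$ is a quotient by $S$ [D, Theorem 3.4].
- **(D2)** If $A\to C$ is a quotient by $S$, then $A\otimes B\to C\otimes B$ is a quotient by $S\times\mathrm{Ob}\,B$ [D, Proposition 1.6.3].
- **(D3)** Restriction is an equivalence $\mathrm{Rep}(A/S,Z)\to\mathrm{Rep}_S(A,Z)$ [D, Theorem 1.6.2].
- **(To)** If $A$ is cofibrant, every object of $\mathrm{Rep}(A,Z)$ is isomorphic to some $M_F$ [To, §4].

We also use standard Morita theory [T2; K, §4.6]. Over a field, tensor products preserve Morita equivalences. A dg category $Z$ is Morita fibrant exactly when $H^0Z\to\mathrm{perf}(Z)$ is an equivalence. For such $Z$, the functor $\mathrm{Rep}(-,Z)$ takes Morita equivalences to equivalences.

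Call $Z$ *good* if it is Morita fibrant and its representable modules are closed, up to isomorphism of dg modules, under finite sums, shifts and cones. The pretriangulated hull [D, §2.4] of a Morita fibrant dg category is good and is quasi-equivalent to it. Good dg categories replace the cardinal-dependent enlargements $\mathcal B_\lambda$ of [T3].

**Proposition.**

(i) *The natural map $X\otimes Y\to(qX\otimes qY)^\natural$ is a Q-equivalence. Hence $\otimes$ preserves Q-equivalences and corresponds to the tensor product of dg categories.*

(ii) *If $X$ is cofibrant and $Z$ is good, then $q\,\mathsf{Hom}(X,Z^\natural)$ is quasi-equivalent to $\mathrm{rep}(qX,Z)$.*

(iii) *$\mathsf{Hom}$ has a total right derived functor. Its value at $(X,Y)$ corresponds to $\mathrm{rep}(qX,Z)$, where $Z$ is a Morita fibrant replacement of $qY$.*

*Proof.* (i) Apply (D2) to both arrows of $A\otimes B\to qX\otimes B\to qX\otimes qY$. By transitivity of Verdier quotients, the composite is a quotient by the marked objects of $X\otimes Y$. By (D1), any extension $q(X\otimes Y)\to qX\otimes qY$ is a quasi-equivalence. Lemma 2 gives the first assertion. The second follows by naturality and Lemma 1(a).

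(ii) Write $\mathsf{Hom}(X,Z^\natural)=(\mathcal H,\mathcal N)$. Both $\mathcal H$ and $\mathcal N$ are closed under shifts and cones. By (D1), $H^0(\mathcal H/\mathcal N)$ is the Verdier quotient $H^0\mathcal H/H^0\mathcal N$. Thus $F\mapsto M_F$ induces an exact functor
$$\Phi:H^0(\mathcal H/\mathcal N)\longrightarrow\mathrm{Rep}_S(A,Z).$$
It is essentially surjective by (To). It kills no nonzero object, so it reflects isomorphisms.

*A short resolution.* Consider the exact sequence of $A$-bimodules
$$0\to\Omega\to\bigoplus_aA(a,-)\otimes A(-,a)\to A\to0 .$$
As in [CQ], maps $\Omega\to M$ are derivations, that is, sections of the square-zero extension $A\oplus M\to A$. A surjective quasi-isomorphism $M\to M'$ gives a trivial fibration $A\oplus M\to A\oplus M'$. Since $A$ is cofibrant, sections lift, so $\Omega$ is a cofibrant bimodule.

The sequence splits as a sequence of right modules. Extending scalars along $F\in\mathcal H$ on the right therefore gives an exact sequence
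$$0\to L_1\to L_0\to M_F\to0$$
with $L_0$ and $L_1$ cofibrant. The contractible bimodule $\mathrm{Cone}(1_{L_0})[-1]$ surjects onto $L_0$, hence onto $M_F$. The kernel of the latter surjection is the cofibrant bimodule $L=\mathrm{Cone}(L_1\to L_0)[-1]$. The connecting morphism $\delta:M_F\to L[1]$ is invertible in the derived category.

*$\Phi$ is full.* It suffices to treat a morphism $\alpha:M_F\to M_G[1]$ in the derived category. Since $L$ is cofibrant, $\alpha=\varphi[1]\delta$ for a map of bimodules $\varphi:L\to M_G$. Pushing out along $\varphi$ gives an exact sequence
$$0\to M_G\to M\to M_F\to0$$
with connecting morphism $\alpha$.

At each object $a$, this sequence splits as graded $Z$-modules, because $M_F(a)$ is representable. So $M(a)$ is the cone of a map $M_F(a)[-1]\to M_G(a)$, and it is representable because $Z$ is good. Hence $M\cong M_C$ for some $C\in\mathcal H$. In the roof
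$$F\longleftarrow\mathrm{Cone}(G\to C)\longrightarrow G[1]$$
the left arrow has its cone in $\mathcal N$. The functor $\Phi$ sends this roof to $\pm\alpha$.

*$\Phi$ is faithful.* This is a well-known formal consequence. Suppose $\Phi\alpha=0$, and let $\beta$ be the next arrow in a triangle on $\alpha$. Then $\Phi\beta$ is a split monomorphism. By fullness, $\Phi(\gamma\beta)=1$ for some $\gamma$. Thus $\gamma\beta$ is invertible, and $\beta\alpha=0$ forces $\alpha=0$.

Now let $\mathcal D$ be the Drinfeld quotient of the dg category of $A$–$Z$-bimodules by the acyclic ones. By the above and (D3), the dg functors
$$\mathcal H/\mathcal N\longrightarrow\mathcal D\longleftarrow\mathrm{rep}(A/S,Z)$$
are both quasi-equivalences onto the full dg subcategory given by $\mathrm{Rep}_S(A,Z)$. This proves (ii).

(iii) We first check that $\mathsf{Hom}(X,Z^\natural)$ preserves Q-equivalences when $X$ is cofibrant and $Z$ is good. Its Drinfeld quotient is pretriangulated, so it suffices to check this on $H^0$.

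Under $\Phi$ and (D3), precomposition with a Q-equivalence $f$ becomes restriction along the Morita equivalence $qf$. This is an equivalence.

A Q-equivalence $e:Z^\natural\to Z'^\natural$, with $Z$ and $Z'$ good, is a Morita equivalence by Lemma 1(a), hence a quasi-equivalence. The natural quasi-isomorphism $M_F\to e^*M_{eF}$ shows that postcomposition with $e$ corresponds to an inverse of the equivalence $e^*$.

Let $X_c\to X$ be a functorial cofibrant replacement. Let $Z_Y$ be the pretriangulated hull of a functorial Morita fibrant replacement of $qY$. By Lemma 2, the natural map $Y\to Z_Y^\natural$ is a Q-equivalence. These replacements land in a full subcategory on which $\mathsf{Hom}$ preserves weak equivalences, so they compute its total right derived functor [R, §2.2]:
$$\mathbf R\mathsf{Hom}(X,Y)=\mathsf{Hom}(X_c,Z_Y^\natural).$$
Part (ii) identifies its value. ∎
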